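\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\TT}{\mathbb{T}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\im}{Im}

\title{Optimal extension of boundary homeomorphisms\\ between arbitrary plane domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For all $2<p,q\le\infty$ we characterize the boundary values of planar homeomorphisms of class $W^{1,p}$, and of those whose inverse is also of class $W^{1,q}$. Both domains may be arbitrary bounded domains, with any boundary and any connectivity. A single extension is optimal for all these exponents and in both directions, up to factors that do not depend on the domains.
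\end{abstract}

\section{Introduction}

By the Schoenflies theorem, a homeomorphism between two Jordan curves extends to a homeomorphism between the domains they enclose. Trace theorems tell when it extends to a Sobolev map. A deformation in nonlinear elasticity should have both properties, and its inverse should be a Sobolev map as well. Which boundary values admit such a deformation, and how small can its energy be?

The known answers concern special domains. Tukia~\cite{Tu} extended bi-Lipschitz embeddings of the circle, Daneri and Pratelli~\cite{DP} obtained polynomial bounds, and Kovalev~\cite{Ko} obtained separate linear bounds for the map and its inverse. Other bi-Lipschitz results cover subsets of the line~\cite{Mac}, John disks~\cite{Br}, separated nets~\cite{DK} and quasiconformal trees~\cite{IV}. Koski and Onninen~\cite{KO1,KO2} studied the Sobolev and bi-Sobolev problems. For maps of the disk onto a Jordan domain, Koski, Onninen and Xu~\cite{KOX} characterized the boundary values of $W^{1,p}$ homeomorphisms, $1<p<\infty$, by a Douglas condition in the internal metric. The case $p=1$ is settled in~\cite{KLZZ}.

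Here both domains are arbitrary. As in Thurston's theory of stretch maps~\cite{Th}, the criterion uses the lengths of homotopy classes of curves. Let $U$ be a bounded domain, let $h$ be a homeomorphism of $\CC$, and let $V=h(U)$. In either domain, $d(z)$ is the distance from $z$ to the boundary. A \emph{crosscut} is a path, not necessarily simple, whose ends lie on the boundary and whose other points lie in the domain. Let $\lambda(\gamma)$ be the infimum of the lengths of the crosscuts that are homotopic to $\gamma$ through crosscuts with the same ends.

Fix a sufficiently large absolute constant $A$. A crosscut is \emph{regular at $z$} if
\begin{itemize}
\item it meets the disk $\{x\colon |x-z|<d(z)/2\}$ and has length less than $A\,d(z)$;
\item each of its points $x$ is within arclength $A\,d(x)$ of one of its ends.
\end{itemize}
Define
\[
h^\sharp(z)=\sup\bigl\{\lambda(h\circ\gamma)/d(z)\colon \gamma\text{ is regular at }z\bigr\},\qquad z\in U .
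\]
This function is lower semicontinuous. Call a continuous map of $\overline U$ \emph{homotopic to $h$} if it is joined to $h$ by a homotopy of maps that agree with $h$ on $\partial U$ and send $U$ into $V$. The function $h^\sharp$ depends only on the homotopy class of $h$. For Jordan domains it depends only on the boundary values.

\begin{theorem}\label{main}
There is a homeomorphism $F\colon\overline U\to\overline V$, locally bi-Lipschitz in $U$ and equal to $h$ on $\partial U$, such that for all $t>0$
\begin{equation}\label{distrib}
\begin{split}
|\{z\in U\colon \|DF(z)\|>Ct\}|&\le C\,|\{z\in U\colon h^\sharp(z)>t\}|,\\
|\{w\in V\colon \|DF^{-1}(w)\|>Ct\}|&\le C\,|\{w\in V\colon (h^{-1})^\sharp(w)>t\}|.
\end{split}
\end{equation}
If $\omega$ is the modulus of continuity of $h$ on a disk containing $U$, then also
\begin{equation}\label{near}
|F(z)-h(z)|\le C\,\omega(d(z)),\qquad z\in U.
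\end{equation}
The constant $C$ is absolute.
\end{theorem}

For exponents above $2$ these estimates have a converse.

\begin{theorem}\label{char}
Let $2<p,q\le\infty$, and let $f$ be the restriction to $\partial U$ of a homeomorphism of $\CC$ that maps $U$ onto $V$. The following are equivalent.
\begin{itemize}
\item[(a)] $f$ extends to a homeomorphism $F\colon\overline U\to\overline V$ with $F\in W^{1,p}(U)$ and $F^{-1}\in W^{1,q}(V)$.
\item[(b)] $f$ extends to a homeomorphism $h$ of $\CC$, with $h(U)=V$, such that some continuous maps $G\in W^{1,p}(U)$ and $H\in W^{1,q}(V)$ are homotopic to $h$ and $h^{-1}$.
\item[(c)] $f$ extends to a homeomorphism $h$ of $\CC$, with $h(U)=V$, such that $h^\sharp\in L^p(U)$ and $(h^{-1})^\sharp\in L^q(V)$.
\end{itemize}
The equivalence remains true if the conditions involving $q$ are deleted. The map $F$ of Theorem~\ref{main} satisfies
\begin{equation}\label{norms}
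\|DF\|_{L^p}\le C\|h^\sharp\|_{L^p}\le C_p\|DG\|_{L^p}
\end{equation}
for every $G\in W^{1,p}(U)$ homotopic to $h$, and likewise for the inverses. Here $C_p$ depends only on $p$.
\end{theorem}

The maps in (b) need not be injective, nor inverse to each other. Since the constants do not depend on $U$, we can treat all complementary components of a closed set at once.

\begin{corollary}\label{sets}
Let $E\subset\CC$ be a closed set with bounded complement, let $h$ be a homeomorphism of $\CC$, and let $2<p,q\le\infty$. Suppose that $G\in W^{1,p}_{\rm loc}(\CC)$ and $H\in W^{1,q}_{\rm loc}(\CC)$ agree with $h$ on $E$ and with $h^{-1}$ on $h(E)$, respectively, and are homotopic to them in each complementary component. Then $h|_E$ extends to a homeomorphism $F\in W^{1,p}_{\rm loc}(\CC)$ with $F^{-1}\in W^{1,q}_{\rm loc}(\CC)$.
\end{corollary}

The characterization does not cover $p\le2$, and the constants are not explicit. The map $F$ need not be homotopic to $h$; Example~\ref{twist} shows that this cannot be required.

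To prove Theorem~\ref{main} we superimpose Whitney-type tilings of $U$ and $V$ on one hyperbolic surface, and then draw their common refinement in each domain. Section~\ref{sec:draw} provides the drawing, \S\ref{sec:cover} the estimates for covering maps, and \S\ref{sec:tile} the tilings. The theorems are proved in \S\ref{sec:proof}, and \S\ref{sec:ex} contains an example and some remarks.

\emph{Notation and terminology}: $\DD$ is the unit disk and $\TT$ is its boundary. Geodesics, half-planes, convex hulls and balls $B(z,R)$ in $\DD$ are hyperbolic. When applied to numbers, the word ``bounded'' and the symbols $\lesssim$, $\approx$ refer to absolute constants, unless a dependence is stated. A triangulated surface carries the metric in which its triangles are equilateral of side $1$.

\section{Extension over a weighted triangulation}\label{sec:draw}

The next result is an analogue of the drawings of planar graphs with thick edges in~\cite{BGR}. In this section constants may depend on $N$.

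\begin{proposition}\label{draw}
Let $X$ be $\overline\DD$ or the annulus $\{1\le|\zeta|\le2\}$. Let $Z$ be a simplicial complex homeomorphic to $X$, of valence at most $N$, whose triangles have weights $s(\Delta)>0$ with $\sum s(\Delta)\le1$. Let $f\colon\partial Z\to\partial X$ be a Lipschitz map that extends to a homeomorphism $Z\to X$. Suppose $s(\Delta)/N\le|f'|\le N$ a.e.\ on each boundary edge that meets $\Delta$. Then $f$ extends to a bi-Lipschitz map $\varphi\colon Z\to X$ with
\[
\|D\varphi\|\lesssim1,\qquad \|(D\varphi)^{-1}\|\lesssim 1/s(\Delta)\quad\text{a.e.\ on }\Delta .
\]
\end{proposition}

\begin{proof}
We will twice attach a strip $\gamma\times[0,1]$ to $Z$ along a boundary arc or circle $\gamma$. A neighborhood of $\gamma$ of small fixed width, tapering at the ends of an arc, is a bi-Lipschitz collar. Stretching it over the strip gives a uniformly bi-Lipschitz map of $Z$ onto the enlarged complex. This map sends $\Delta$ into the triangles that meet $\Delta$ and the squares over the edges that meet $\Delta$. If $\gamma$ is a circle, it sends $x\in\gamma$ to $(x,1)$. We call this \emph{absorbing} the strip.

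Let $X=\overline\DD$. Replace each weight by the largest weight within combinatorial distance $3$, and normalize the sum to $1$. The new weights satisfy $t(\Delta')\gtrsim s(\Delta)$ whenever $\Delta'$ is within distance $3$ of $\Delta$.

\emph{The first coordinate.} Realize $Z$ as a rectilinear triangulation of a strictly convex polygon~\cite{Fl}, with vertices $x_0,\dots,x_n$ having strictly increasing abscissas. A triangle $\Delta$ with vertices $x_i,x_j,x_k$, $i<j<k$, determines the integer intervals $(i,j]$ and $(j,k]$. Give each such interval $I$ the weight $t_I=t(\Delta)$. For a probability vector $(\delta_1,\dots,\delta_n)$ put $\delta_I=\sum_{m\in I}\delta_m$. Choose the vector that maximizes $\sum t_I\log\delta_I$, as in~\cite{Ke}. Moving it toward the $m$th basis vector shows that $\sum_{I\ni m}t_I/\delta_I\le\sum_I t_I=2$. After averaging with the uniform vector, all $\delta_m$ are positive and
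\begin{equation}\label{fair}
\sum_{I\ni m}t_I/\delta_I\le4\qquad\text{for every }m .
\end{equation}
Let $u$ be affine on each triangle, with $u(x_i)=\delta_1+\dots+\delta_i$. Since $u$ orders the vertices as the abscissa does, its level sets are arcs that cross the triangles in the same order as vertical lines.

\emph{The second coordinate.} Let $w_\Delta$ be the tent function on $[u(x_i),u(x_k)]$ with peak $t(\Delta)$ at $u(x_j)$. By~\eqref{fair}, $\sum|w_\Delta'|\le4$. Define
\[
v(x)=\sum_\Delta w_\Delta(u(x))\,\theta_\Delta(x),
\]
where $\theta_\Delta(x)$ is the fraction of the segment $\Delta\cap\{u=u(x)\}$ that lies below $x$. Then $(u,v)$ is a homeomorphism of $Z$ onto $\{0\le u\le1,\ 0\le v\le W(u)\}$, where $W=\sum w_\Delta\le1$.

On $\Delta$ this map is an affine map followed by a vertical shear by an $8$-Lipschitz function. The affine map has as its image the triangle under the graph of $w_\Delta$, or the reflection of that triangle. This triangle has diameter $\lesssim1$ and all heights $\gtrsim t(\Delta)$. So the singular values of $D(u,v)$ are $\lesssim 1$ and $\gtrsim t(\Delta)$.

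\emph{The boundary values.} Attach strips along the upper and lower boundary arcs from $x_0$ to $x_n$. Map them by $(x,r)\mapsto(u,(1-r)W(u)+2r)$ and $(x,r)\mapsto(u,-r)$. The same bounds hold on the strips, because $u$ changes by at least $t(\Delta)/4$ along each edge of $\Delta$. The image is now $[0,1]\times[-1,2]$. Absorb the strips, and send this rectangle onto $\{|\zeta|\le1/2\}$ by a fixed bi-Lipschitz map.

The boundary values are now $e^{i\alpha_0}/2$, while $f=e^{i\alpha_1}$. After a reflection the two have the same orientation, and we may take $|\alpha_0-\alpha_1|\le4\pi$. Attach $\partial Z\times[0,1]$ and map it by
\[
(x,r)\mapsto\tfrac{1+r}2\exp\bigl(i(1-r)\alpha_0(x)+ir\alpha_1(x)\bigr).
\]
The derivative is bounded, and the Jacobian is $\gtrsim s(\Delta)$ over the edges that meet $\Delta$. Absorbing this strip gives $\varphi$.

If $X$ is the annulus, take a shortest edge path between the two components of $\partial Z$. Map it onto an Archimedean spiral that joins the prescribed endpoints and turns by at most $\pi$. Give each edge a length proportional to the largest weight of a triangle meeting it. Cutting along these two curves reduces the claim to the case of a disk.
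\end{proof}

\section{Estimates for universal covering maps}\label{sec:cover}

Let $\Omega$ be a bounded domain with its hyperbolic metric and universal covering $\pi\colon\DD\to\Omega$. We write $d(z)$ for $d(\pi(z))$ as well.

A small absolute constant $\epsilon$ will be fixed in \S\ref{sec:tile}. A \emph{core} is a simple closed geodesic of length less than $\epsilon$. Its \emph{neck} is the closed annulus around it bounded by equidistant curves of length $1$. The \emph{cap} of an isolated boundary point is the region bounded by a horocycle of length $1$. By the collar lemma~\cite{Bu}, the corresponding open regions with $2$ in place of $1$ are embedded and disjoint. The closures of the components of the rest of $\Omega$ are the \emph{pieces}. Their points, and the lifts of these points, are \emph{thick}.

The injectivity radius at thick points is bounded below. So each piece has a triangulation of bounded valence, with edges of hyperbolic length at most $1$, that is uniformly bi-Lipschitz to its equilateral model. The vertices of the lifted triangulations are the \emph{nodes}.

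Each neck is the image of an annulus $\{r\le|\zeta|\le R\}$, $R\ge2r$, under a conformal map $k$ that sends the inner circle to the inner boundary curve. After scaling,
\begin{equation}\label{chart}
|k'(\zeta)|\approx1,\qquad d(k(\zeta))\approx|\zeta| .
\end{equation}
Indeed, $k$ extends to the larger collar, so by Koebe's theorem $\log|k'|$ has bounded oscillation on each circle. Its mean is the same on all circles, since $k'$ has winding number zero. The second estimate follows from Koebe's theorem and the fact that the image of each circle surrounds a boundary point. Caps have such charts with $r=0$.

\begin{lemma}\label{thick}
Let $z\in\Omega$ be within hyperbolic distance $R$ of a thick point $z_0$. There are $a,b\notin\Omega$ with $|z-a|=d(z)\approx|a-b|$. The hyperbolic density at $z$ is comparable to $1/d(z)$, and $d(z)\approx d(z_0)$. The constants depend on $R$.
\end{lemma}

\begin{proof}
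Let $a$ be a nearest boundary point. If there were no suitable $b$, the circle through $z$ centered at $a$ would lie in the middle of a round annulus in $\Omega$ of large modulus. This contradicts the lower bound for the injectivity radius at $z$. Comparison with $\CC\setminus\{a,b\}$ and with an inscribed disk gives the density estimate, and integrating it gives the last claim.
\end{proof}

The next lemma is a uniform form of the theorem on Koebe arcs; compare~\cite{LV}.

\begin{lemma}\label{koebe}
For each $\delta>0$ there is $\eta>0$ with the following property. If $0$ is thick and $\gamma\subset\DD$ is a path of Euclidean diameter at least $\delta$, then
\[
\diam\pi(\gamma)\ge\eta\,d(0),\qquad \dist(\pi(0),\pi(\gamma))\le d(0)/\eta .
\]
\end{lemma}

\begin{proof}
First let $g\colon\DD\to\CC\setminus\{0,1\}$ be holomorphic, with $|g(0)|\ge c$, and $|g|\le t$ on $\gamma$ for a small $t$. Lift $g$ through the modular function to a map $\tilde g$ into the upper half-plane such that $\im\tilde g\gtrsim\log(1/t)$ on $\gamma$. We have $\im\tilde g(0)\le C(c)$, and $\gamma$ has harmonic measure at least $c(\delta)$ at $0$. Hence $t$ is bounded below in terms of $c$ and $\delta$.

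Normalize $\pi(0)=0$ and $d(0)=1$, and take $a,b$ from Lemma~\ref{thick}. The choice $g=(b-a)/(\pi-a)$ proves the second inequality.

Now suppose $\diam\pi(\gamma)\le t^2$ with $t$ small. If $\pi(\gamma)$ has a point at distance at least $t$ from $\partial\Omega$, then $\gamma$ has hyperbolic diameter $\lesssim t$, which is impossible. So $|\pi-e|\le2t$ on $\gamma$ for some $e\notin\Omega$. Choose $e'\in\{a,b\}$ with $|e-e'|\gtrsim1$. The function $g=(\pi-e)/(e'-e)$ has $|g(0)|\gtrsim1$, so $t$ is bounded below.
\end{proof}

In particular, a path in $\Omega$ that tends to a boundary point lifts to a path that tends to a point of $\TT$. Such points of $\TT$ are called \emph{pins}. The lemma also shows that homotopic crosscuts have lifts with the same pins. By Lindel\"of's theorem, $\pi$ has an angular limit at each pin. Thus the fixed points of hyperbolic deck transformations are not pins. For pins $\xi,\xi'$, let $\lambda_\Omega(\xi,\xi')$ be the infimum of the Euclidean lengths of $\pi\circ\gamma$ over paths $\gamma$ in $\DD$ joining them.

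\begin{lemma}\label{circle}
A lift $\tilde h\colon\DD\to\DD$ of $h\colon U\to V$ extends to a homeomorphism of $\overline\DD$.
\end{lemma}

\begin{proof}
Suppose $\tilde h$ has no limit at $\xi\in\TT$. Then there are arcs shrinking to $\xi$ whose images cross all radii that end on some fixed arc $I$. Along almost every such radius $\pi_V$ has a limit $b$. The preimage of this radius under $\tilde h$ tends to a pin, which must be $\xi$. So $h^{-1}(b)$ is the angular limit of $\pi_U$ at $\xi$. Thus $\pi_V$ has constant boundary values a.e.\ on $I$, which is impossible. The same argument applies to $\tilde h^{-1}$.
\end{proof}

We denote the boundary map by $\psi$. It conjugates the deck groups and takes pins to pins. We will need the following form of the Gehring--Hayman inequality~\cite{GH}, valid in every domain.

\begin{lemma}\label{GH}
If $g$ is the geodesic joining pins $\xi$ and $\xi'$, then the sum of $d(w)$ over the nodes $w$ within distance $R$ of $g$ is at most $C(R)\lambda_\Omega(\xi,\xi')$.
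\end{lemma}

\begin{proof}
For each such $w$, consider the slab between the perpendicular to $g$ through $w$ and the perpendicular one unit further along $g$. These slabs have overlap at most $C(R)$. A path from $\xi$ to $\xi'$ crosses each of them. When $w$ is moved to $0$, the crossing has Euclidean diameter at least $c(R)$. By Lemma~\ref{koebe}, its projection has length at least $c'(R)d(w)$.
\end{proof}

\begin{lemma}\label{fence}
For each node $z$ and each $R$, the ball $B(z,R)$ lies in an ideal polygon with at most $C(R)$ vertices, all of them pins. Each vertex is reached from $z$ by a geodesic segment of length at most $C(R)$, followed by the lift of a Euclidean segment to a nearest boundary point.
\end{lemma}

\begin{proof}
Normalize $z=0$, $\pi(0)=0$, $d(0)=1$. Fix a small $\delta$ and take $\eta$ from Lemma~\ref{koebe}. Divide $\{1-\delta<|\zeta|<1\}$ into sectors of angle at most $\delta$. We claim that each sector contains a point $\zeta$ with $d(\zeta)<\eta$ and $|\zeta|\le1-c(\delta)$.

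If not, Lemma~\ref{thick} lets us pass to a limit of normalized coverings. The limit is a holomorphic function $\pi$ such that, throughout a sector, $|\pi-a|\ge\eta$ for some $a$, and $(1-|\zeta|^2)|\pi'(\zeta)|\ge\eta$ by the Schwarz lemma. The bounded function $1/(\pi-a)$ has a nonzero angular limit at some interior point of the outer arc of the sector. There $\pi$ has a finite angular limit, so $(1-|\zeta|)\pi'(\zeta)\to0$ radially. This contradiction proves the claim.

By Lemma~\ref{koebe}, the lifted segment from $\zeta$ to a nearest boundary point ends within $\delta$ of $\zeta$. For small $\delta$ these pins span the required polygon.
\end{proof}

\section{Tilings with geodesic edges}\label{sec:tile}

Assume, as we may, that $h$ preserves orientation. Let $\Sigma$ be the hyperbolic surface $U$, and let $\Omega$ be either $U$ or $V$. We draw a tiling of $\Omega$ on $\Sigma$. A geodesic, half-plane or ideal polygon $H$ in the cover of $\Omega$ determines one in the cover of $\Sigma$, denoted $H^*$. It is obtained by applying $\psi^{-1}$ to the points at infinity if $\Omega=V$, and the identity if $\Omega=U$. This operation preserves inclusion and disjointness of half-planes.

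Around a node $w$ place four geodesics, in a fixed pattern invariant under rotation by $\pi/2$, so that adjacent ones cross and opposite ones are disjoint in $\overline\DD$. Let $H_1,\dots,H_4$ be the closed half-planes that they bound on the side away from $w$. Choose a point $p(w)$ outside $\bigcup H_j^*$; there are such points near the crossing of $\partial H_1^*$ and $\partial H_2^*$. Make all choices equivariantly.

For each edge $ww'$ of a lifted triangulation, the geodesic segment $[p(w),p(w')]$ is called a \emph{rod}, and one of $w,w'$ is designated as its node. The open arcs of the $H_j$ cover $\TT$, so every half-plane far from $w$ lies in some $H_j$. Hence there is an absolute constant $R_1$, independent of $\epsilon$, with this property:
\begin{equation}\label{key}
\text{if an open half-plane $H$ contains $B(w,R_1)$, then $H^*$ contains each rod with node $w$.}
\end{equation}
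Fix $\epsilon$ so that thick points are at distance more than $R_1$ from the cores. The following are consequences of~\eqref{key}.
\begin{itemize}
\item[(R1)] If a rod meets $Q^*$, where $Q$ is a geodesic or an ideal polygon, then its node is within distance $R_1$ of $Q$. In particular, rods miss the geodesics of $\Sigma$ that correspond to the cores of $\Omega$. We call these geodesics cores too.
\item[(R2)] If two rods meet, their nodes are within distance $2R_1$ and lie in the same lifted piece. So each rod meets boundedly many others.
\item[(R3)] Let $\Pi_w$ be the polygon of Lemma~\ref{fence} for $B(w,R_1)$. Then $\Pi_w^*$ contains the rods with node $w$.
\item[(R4)] As nodes tend to a point of $\TT$, their rods tend to the corresponding point. So the rods are locally finite.
\end{itemize}
Rods also miss a neighborhood of each cusp. To see this, put the cusp at $\infty$ with translation length $1$. All but finitely many translation orbits of nodes have $B(w,R_1)$ inside a half-disk of width less than $1$, and $*$ preserves the class of such half-disks.

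Define the necks and caps on $\Sigma$ to be thin regions around the cores and cusps, bounded by equidistant curves and horocycles. We do this for $U$ and $V$ together. We use the same caps for both, and the same neck for a core common to both; these regions are called \emph{shared}. By local finiteness, we can make them so thin that:
\begin{itemize}
\item caps miss all rods and necks;
\item in the cover, a neck meets a rod or another neck only if its core meets that rod or the other core.
\end{itemize}
Each piece $P$ of $\Omega$ corresponds to a subsurface $P^*$ of $\Sigma$ bounded by necks and caps. The projected rods form a graph in $P^*$, with vertices at their ends and crossings. Add the boundary curves of $P^*$, with three vertices on each. The closures of the complementary components of this graph in $P^*$ are the \emph{faces}.

\begin{lemma}\label{faces}
Each face has boundedly many edges. When cut open along its boundary, it is a disk, or an annulus one of whose boundary curves is a boundary curve of $P^*$.
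\end{lemma}

\begin{proof}
Let $N$ be a lifted cap, or half of a lifted neck, in the cover of $\Omega$, and let $\tau$ generate its stabilizer. The edges along its thick side give a $\tau$-invariant broken line $\Lambda$ of rods. Let $H_N$ be the closed region between $\Lambda$ and the axis or fixed point of $\tau$, including the relatively compact complementary components of $\Lambda$. It is contractible and lies in the closed convex hull of $\Lambda$.

Extend $p$ to a continuous equivariant map of $\DD$ as follows. Send each triangle into the geodesic triangle bounded by its rods. Send each $N$ into $H_N$, with cores going to cores and cusps to cusps. This map extends continuously to the boundary correspondence on $\TT$. This follows from~\eqref{key} for the triangles and the sets $N$ of small Euclidean diameter, and from equivariance for the finitely many other sets $N$. So the map is surjective.

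Consequently each lifted face lies in a triangle of rods or in some $H_N$. Apply~\eqref{key} to the two sides of a perpendicular bisector. It shows that any rod meeting this face has its node at bounded distance from the corresponding triangle or set $N$. There are boundedly many such nodes, modulo $\tau$ in the second case. Finally, the rods of a lifted piece form a connected graph. So a lifted face is either compact and simply connected after being cut open, or is the strip adjacent to a neck or cap.
\end{proof}

The \emph{size} of a face $T$ is $d(w)$, where $w$ is the node of a rod on its boundary. Different choices give comparable values.

\begin{lemma}\label{straight}
There is a homeomorphism $\Theta\colon P^*\to P$, matching the corresponding oriented boundary curves, with the following properties for each face $T$.
\begin{itemize}
\item[(a)] $\Theta(T)$ lies at bounded distance in $P$ from the nodes of the rods on $\partial T$.
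\item[(b)] Cut open, $\Theta(T)$ has a locally bi-Lipschitz chart defined on $\overline\DD$ or on $\{1\le|\zeta|\le2\}$. The singular values of the chart, and the lengths of the edges of $\Theta(T)$, are comparable to the size of $T$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $K$ be the triangulation of $P$. Let $S$ be a triangulation of $P^*$ that refines the graph, with boundedly many triangles in each face. Two nodes of a lifted piece at bounded hyperbolic distance are at bounded combinatorial distance: replace the parts of the geodesic that lie in necks or caps by boundary arcs. So by (R2) and Lemma~\ref{faces}, $p$ is an equivariant quasi-isometry between the universal covers of $K$ and $S$. It has absolute constants and coarsely preserves the boundary lines. Extend it by reflection to the universal covers $\hat K,\hat S$ of the doubles. If there is no boundary, no doubling is needed.

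Attach to each boundary curve of $P$ a collar of bounded width and curvature $-4$ that ends in a closed geodesic. The double then has curvature at most $-1$. Hence $\hat K$ satisfies a linear isoperimetric inequality, and so does $\hat S$, by quasi-isometry invariance~\cite{Ka}. On both, $\int u^2\lesssim\int|\nabla u|^2$ for compactly supported $u$. So a disk of small fixed radius about a vertex has capacity bounded below.

It follows that both surfaces are conformally equivalent to $\DD$, and that these small disks have hyperbolic diameter bounded below. Vertex stars have boundedly many shapes. By the Schwarz lemma and Koebe's theorem, on compact parts of a star the hyperbolic metric is comparable to the Euclidean metric of its uniformizing coordinate. After a radial stretch near each vertex, both surfaces become equivariantly and uniformly bi-Lipschitz to the hyperbolic plane.

Now $p$ is a quasi-isometry of the hyperbolic plane, so its boundary map is uniformly quasisymmetric. The Douady--Earle extension~\cite{DE} of such a map is uniformly bi-Lipschitz and is natural under all isometries, including reflections. It therefore lies at bounded distance from $p$, preserves the axes of reflection, and descends to a uniformly bi-Lipschitz map $K\to S$. Let $\Theta$ be its inverse. Then (a) holds, and (b) follows from Lemmas~\ref{thick} and~\ref{faces}.
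\end{proof}

The \emph{tiles} of $\Omega$ are its faces and its unshared necks. The tiles of $U$ and those of $V$ cover the same subsurface $\Sigma_0\subset\Sigma$. For a neck $T$, let $\Theta(T)$ be the corresponding neck in $\Omega$, and let its size be the outer radius $R$. Its chart is $k$ preceded by the radially affine map of $\{1\le|\zeta|\le2\}$ onto $\{r\le|\zeta|\le R\}$. Then for every tile $T$, the singular values $\mu$ of its chart over $x\in\Theta(T)$ satisfy
\begin{equation}\label{sing}
d(x)\lesssim\mu\lesssim\text{size of }T .
\end{equation}

\section{Proofs of the theorems}\label{sec:proof}

Write $\sigma(T')$ for the size of a $V$-tile $T'$. The arguments below remain valid when $U$ and $V$ are interchanged, since they use only the properties established in \S\ref{sec:tile}.

\medskip
\textbf{Counting intersections.} The \emph{test pairs} of a $U$-face $T$ are the following pairs of pins, taken modulo the deck group:
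\begin{itemize}
\item the ends of the sides of $\Pi_z$, for the nodes $z$ of the rods on $\partial T$;
\item if $T$ is adjacent to a neck with generator $\tau$, one pair $(\xi,\tau\xi)$, where $\xi$ is a vertex of $\Pi_z$ for a node $z$ on the inner boundary line of the lifted neck.
\end{itemize}
The test pairs of a neck are those of the face on its inner side. There are boundedly many test pairs. Let $m(T)$ be the sum of $\lambda_V(\psi\xi,\psi\xi')$ over them.

For each $x\in\Theta(T)$, every test pair is joined by the lift of a crosscut that passes through $x$ and is regular at $x$. To build it, use the paths of Lemma~\ref{fence} and insert a detour to $x$ and back, which runs radially inside a neck. For the pair $(\xi,\tau\xi)$, insert also one turn around the inner boundary curve. Regularity follows from Lemma~\ref{thick}, Lemma~\ref{straight}(a) and~\eqref{chart}; this is what determines $A$. Consequently
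\begin{equation}\label{msharp}
m(T)\lesssim d(x)\,h^\sharp(x),\qquad x\in\Theta(T).
\end{equation}
This holds for shared necks as well.

Call a $V$-node \emph{close} to $T$ if it is within distance $R_2$ of the geodesic joining $\psi\xi$ and $\psi\xi'$ for a test pair $(\xi,\xi')$. Here $R_2$ is a large absolute constant. By Lemma~\ref{GH}, the sum of $d(w)$ over the close nodes is $\lesssim m(T)$.

Superimpose the graphs of $U$ and $V$ on $\Sigma_0$, adding their isolated intersection points as vertices. On shared boundary curves use the same three vertices. For a vertex $v$, let $\sigma(v)$ be the largest size of a $V$-tile containing $v$.

\begin{lemma}\label{count}
Let $T$ be a $U$-tile.
\begin{itemize}
\item[(a)] For each $V$-tile $T'$ meeting $T$ there is a close node $w$ such that $\sigma(T')\lesssim d(w)$ and $\Theta(T')$ lies within Euclidean distance $Cd(w)$ of $\pi(w)$.
\item[(b)] $\sum_{v\in T}\sigma(v)\lesssim m(T)$.
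\end{itemize}
\end{lemma}

\begin{proof}
We assign nodes to $V$-rods and $V$-cores. A rod gets its own node. If a lifted core crosses $g^*$ for a geodesic $g$, then in the cover of $V$ the geodesic $g$ crosses the whole neck. The core then gets a node next to the point where $g$ meets the outer boundary line. For a fixed $g$, each node is used boundedly often. The assigned node has the two metric properties in (a) for every tile adjacent to the rod, and for the neck of the core and its two adjacent faces.

\emph{Step 1. The $V$-rods and $V$-cores meeting $\Pi_z^*$ get close nodes, if $z$ is the node of a rod on $\partial T$.} For rods, use (R1) and the fact that an ideal polygon with boundedly many sides lies at bounded distance from its boundary. A core that meets $\Pi_z^*$ crosses a side, since its ends are not pins.

\emph{Step 2. Suppose $T$ is, or is adjacent to, a neck with generator $\tau$. Then a $V$-node at bounded distance from the axis of $\tau$ has a close $\tau$-translate.} If there is such a node, the translation length of $\tau$ in the cover of $V$ is bounded below. So the geodesic from $\psi\xi$ to $\psi\tau\xi$ passes at bounded distance from every point of a fundamental segment of the axis. In particular, if the neck is unshared, the $V$-rods and $V$-cores meeting its lifted core get close nodes modulo $\tau$.

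\emph{Step 3. If $T$ is a face, the $V$-rods meeting a lift $\tilde T$ get close nodes, modulo the stabilizer $\langle\tau\rangle$ of $\tilde T$.} Here $\tau$ may be trivial. Let $\mathcal A$ consist of the geodesics in the cover of $V$ that correspond to the sides of the polygons $\Pi_z^*$ of the rods on $\partial\tilde T$. Include the axis of $\tau$ if $\tau$ is hyperbolic. The convex hull $Q$ of $\mathcal A$ is a union of boundedly many $\tau$-orbits of ideal triangles and their limiting geodesics. So $Q/\langle\tau\rangle$ has bounded area.

Let a rod with node $w$ meet $\tilde T$ at $x$, and suppose that $B(w,R)$ misses $\mathcal A$. Since $w$ is thick, the projection of this ball to $\DD/\langle\tau\rangle$ has large area when $R$ is large. So for an absolute $R>R_1$, the ball meets a half-plane $H$ complementary to $Q$. Then $H$ and $B(w,R)$ lie on the same side of each $g\in\mathcal A$. By~\eqref{key}, $H^*$ and $x$ lie on the same side of each $g^*$.

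The segments from $x$ to $H^*$ therefore miss the polygons $\Pi_z^*$ and the axis. By (R3), $H^*$ lies in the union of $\tilde T$ with its adjacent cap or half-neck, if any. But this union accumulates at no more than two points of $\TT$. This contradiction shows that $w$ is at bounded distance from $\mathcal A$. With Step~2, the claim follows.

\emph{Proof of (a).} An unshared neck of one system cannot lie inside an open face of the other. Indeed, by Lemma~\ref{faces} its core would then be trivial, peripheral or shared. There are three cases.
\begin{itemize}
\item If $T$ is a neck, it meets a rod on $\partial T'$, or a $V$-neck equal or adjacent to $T'$. Step~2 applies.
\item If $T$ is a face and $T'$ is a neck, then $T'$ meets a $U$-rod or a $U$-neck adjacent to $T$. Step~1 or Step~2 applies.
\item Let both be faces, with intersecting lifts. If $\tilde T$ meets a rod or an unshared neck adjacent to $\tilde T'$, use Step~3 or the previous case. Otherwise $\tilde T\subset\tilde T'$, and some $\Pi_z^*$ meets $\tilde T'$. Having at least three ideal vertices, it meets a rod on $\partial\tilde T'$ or the core of the adjacent neck. Step~1 applies.
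\end{itemize}

\emph{Proof of (b).} The tile $T$ contains boundedly many vertices of the $U$-graph, and (a) controls their contribution. Two lifted rods or neck boundaries have at most two isolated common points, so Steps~1 and~2 control the intersection points. Each $V$-rod and each $V$-neck carries boundedly many vertices of the $V$-graph. The rods meeting $T$ are controlled by Steps~2 and~3. The unshared necks meeting $T$ are controlled by Steps~1 and~2, as in the proof of (a).
\end{proof}

\textbf{Construction of $F$.} Each face of the superimposed graph is a planar surface. If it has $n$ edges, join its boundary components in a chain by arcs, and triangulate the resulting polygon in a zigzag. After boundedly many subdivisions we obtain a simplicial triangulation $Z$ of $\Sigma_0$ of bounded valence, with $\lesssim n$ triangles in that face.

Let $\sigma(\Delta)$ be the size of the $V$-tile containing a triangle $\Delta$. For a $U$-tile $T$, each triangle meeting $T$ can be charged to a vertex $v\in T$ that lies in the same $V$-tile, with each vertex charged boundedly often. Lemma~\ref{count}(b) gives
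\begin{equation}\label{sum}
S(T):=\sum_{\Delta\cap T\ne\emptyset}\sigma(\Delta)\lesssim m(T).
\end{equation}
The left side is always finite, because $T$ is compact.

We define a map $\varphi_U$ of $Z$ onto the union of the sets $\Theta(T)\subset U$. Each edge $e$ of the $U$-graph is a union of edges $e_j$ of $Z$. Give $e_j$ the largest weight $\sigma(\Delta)$ of a triangle meeting it. Divide $\Theta(e)$ in proportion to these weights, and map each $e_j$ onto its part at constant speed.

In the chart of any adjacent tile $T$, the speed on $e_j$ is $\lesssim1$, and it is $\gtrsim\sigma(\Delta)/S(T)$ for each $\Delta$ meeting $e_j$. Apply Proposition~\ref{draw} to $T$, cut open, with $s=\sigma/S(T)$, and compose with the chart. By~\eqref{sing}, at a.e.\ point of $\Delta\subset T$ with image $x$,
\begin{equation}\label{phi}
\|D\varphi_U\|\lesssim\text{size of }T,\qquad
\|(D\varphi_U)^{-1}\|\lesssim\frac{S(T)}{\sigma(\Delta)\,d(x)} .
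\end{equation}
Define $\varphi_V$ on the same complex $Z$, with the roles of $U$ and $V$ interchanged. Then $\|D\varphi_V\|\lesssim\sigma(\Delta)$ on $\Delta$. Set $F=\varphi_V\circ\varphi_U^{-1}$. By~\eqref{msharp}, \eqref{sum} and~\eqref{phi},
\begin{equation}\label{point}
\|DF(x)\|\lesssim S(T)/d(x)\lesssim h^\sharp(x)\qquad\text{for a.e. }x\in\Theta(T).
\end{equation}

It remains to define $F$ on the shared regions. Let a shared neck have radii $r,R$ in $U$ and $r',R'$ in $V$. Inner sides correspond to inner sides, since $h$ is a homeomorphism of $\CC$. Each boundary circle consists of boundedly many edges of $Z$, all of the same weight. So in the charts~\eqref{chart}, $F$ acts on these circles by angular maps $\alpha_0,\alpha_1$ with $\alpha_j'\approx1$, and we may take $|\alpha_0-\alpha_1|\le4\pi$. Put $\kappa=(t-r)/(R-r)$ and $t'=(1-\kappa)r'+\kappa R'$, and define
\[
F(te^{i\theta})=t'\exp\bigl(i(1-\kappa)\alpha_0(\theta)+i\kappa\alpha_1(\theta)\bigr).
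\]
On a cap use the same formula with $r=r'=0$ and $\alpha_0=\alpha_1$. Differentiation gives
\begin{equation}\label{shared}
\|DF\|\lesssim r'/t+R'/R,\qquad \|DF^{-1}\|\lesssim r/t'+R/R' .
\end{equation}
We have obtained a locally bi-Lipschitz homeomorphism $F\colon U\to V$.

\medskip
\textbf{Proof of Theorem~\ref{main}.} Consider a shared neck or cap, and let $T$ be the $U$-face on its outer side. By Lemma~\ref{count}(a) and~\eqref{msharp}, we have $R'/R\lesssim h^\sharp$ throughout $\Theta(T)$. For a neck, the same argument applied to the inner face gives $r'/t\lesssim h^\sharp(x)$ at each point $x$ of radius $t$. The area of the shared region is $\lesssim R^2\approx|\Theta(T)|$, and each face is adjacent to at most one such region. Together with~\eqref{point} and~\eqref{shared}, this proves the first inequality in~\eqref{distrib}. The second follows by symmetry.

To prove~\eqref{near}, let $x\in\Theta(T)$ for a tile $T$. Then $F(x)\in\Theta(T')$ for a $V$-tile $T'$ meeting $T$. Take $w$ from Lemma~\ref{count}(a), and let $\gamma$ be the regular crosscut through $x$ that joins the corresponding test pair. The set $h(\gamma)$ contains $h(x)$ and has diameter $\lesssim\omega(d(x))$. When $w$ is moved to $0$, the ends of its lift are at distance $\gtrsim1$. Lemma~\ref{koebe} gives
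\[
d(w)+\dist(\pi(w),h(\gamma))\lesssim\omega(d(x)).
\]
This proves~\eqref{near} at $x$, and also shows that $\sigma(T')\lesssim\omega(d(x))$.

In a shared region we therefore have $r'\lesssim\omega(r)$ and $R'\lesssim\omega(R)$. Since $\omega$ is subadditive,
\[
t'\lesssim\omega(r)+t\,\omega(R)/R\lesssim\omega(t).
\]
Comparison with a point of the inner circle, or with the puncture, gives~\eqref{near} there too. So $F$ extends continuously to $\overline U$ with boundary values $h$. The extension is a bijection of compact sets, hence a homeomorphism. \qed

\medskip
\textbf{Proof of Theorem~\ref{char}.} To get (b) from (a), extend $F$ outside $U$ by the given homeomorphism of $\CC$, and take $h=G=F$ and $H=F^{-1}$. Theorem~\ref{main} shows that (c) implies (a), and gives the first inequality in~\eqref{norms}. It remains to prove the second one, which shows that (b) implies (c).

Let $\gamma\colon[0,\ell]\to\overline U$ be regular at $z$ and parameterized by arclength. Put $\delta(t)=\min(t,\ell-t)$. For $|y|<1/(2A)$, the crosscuts $\gamma_y=\gamma+y\delta$ are homotopic to $\gamma$. So $\lambda(h\circ\gamma)$ is at most the length of $G\circ\gamma_y$. Extend $\|DG\|$ by zero outside $U$, and fix $2<s<p$. Average over $y$ and apply H\"older's inequality on the disks of radius $\delta(t)/(2A)$ about $\gamma(t)$:
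\[
\lambda(h\circ\gamma)\lesssim\int_0^\ell\delta(t)^{-2/s}\,dt\,
\Bigl(\int_{|x-z|<2Ad(z)}\|DG\|^s\Bigr)^{1/s}.
\]
For nonsmooth $G$ the averaging is justified by local mollification and the lower semicontinuity of length. Hence $h^\sharp\le C_s(\mathcal M\|DG\|^s)^{1/s}$, where $\mathcal M$ is the Hardy--Littlewood maximal operator. The maximal theorem in $L^{p/s}$ completes the proof. No step combined the conditions on the map and on its inverse, so the one-sided statement follows too. \qed

\medskip
\textbf{Proof of Corollary~\ref{sets}.} Apply Theorem~\ref{main} in each component of $\CC\setminus E$, and put $F=h$ on $E$. By~\eqref{near}, $F$ is a continuous bijection of $\CC$, hence a homeomorphism. In each component, $F-G$ is continuous up to the boundary and vanishes there. So its extension by zero belongs to $W^{1,p}(\CC)$. Summing over the components with~\eqref{norms} gives $F-G\in W^{1,p}(\CC)$. The same argument applies to $F^{-1}-H$. \qed

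\section{Examples, remarks, and questions}\label{sec:ex}

Theorem~\ref{main} contains Kovalev's theorem for the disk~\cite{Ko}, apart from its numerical constants. Let $f\colon\TT\to\CC$ be an embedding with $\ell|a-b|\le|f(a)-f(b)|\le L|a-b|$, and let $h$ be a Schoenflies extension. The internal distance between two boundary points is at most the length of a boundary arc joining them, so $h^\sharp\lesssim L$. Since the disk is convex, $(h^{-1})^\sharp\lesssim1/\ell$. Therefore $\|DF\|\lesssim L$ and $\|DF^{-1}\|\lesssim1/\ell$, and each estimate holds regardless of the other.

In multiply connected domains our construction discards twisting inside the necks. This is unavoidable.

\begin{example}\label{twist}
For an integer $N\ge2$, let $U=V=\{1<|z|<N\}$, and let $h$ be the $N$-fold Dehn twist. If a crosscut $\gamma$ has both ends on one circle, then $h\circ\gamma$ is homotopic to $\gamma$. Otherwise $\gamma$ has length at least $N-1$, and the class of $h\circ\gamma$ is obtained by adding $N$ turns near the inner circle. Hence $h^\sharp$ and $(h^{-1})^\sharp$ are bounded independently of $N$.

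Suppose that a locally bi-Lipschitz homeomorphism $F$ is homotopic to $h$ and satisfies $\|DF\|,\|DF^{-1}\|\le K$. Then $|F(t)|\ge t/K$ for $1\le t\le N$, and the curve $F([1,N])$ winds $N$ times around $0$. Thus
\[
2\pi N\le\int_1^N\frac{K\,dt}{|F(t)|}\le K^2\log N ,
\]
and $K\to\infty$ as $N\to\infty$.
\end{example}

The restriction $p>2$ enters only in the proof of the second inequality in~\eqref{norms}. The function $h^\sharp$ detects single boundary points, which have zero capacity when $p\le2$.

\begin{question}
Is there a version of $h^\sharp$, defined through capacity, for which Theorem~\ref{char} holds in arbitrary domains when $1\le p,q\le2$?
\end{question}

\end{document}
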